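\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Dimension-free Bertini theorems over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballico's criterion for a smooth hyperplane section on a variety of degree $d$ and dimension $m$ requires a field with about $d^{m+1}$ elements. We prove that $60d$ elements suffice for a smooth cubic section, in every dimension. More generally, there is an absolute constant $C$ such that a smooth section of degree $e\geq 3$ exists over $\bF_q$ once $eq\geq Cd$. For hypersurfaces of degree $d\geq3$, we find a smooth quadric section once $q\geq 64d^2$. We also show that the linear bound is optimal up to a logarithm, and that no dimension-free bound exists for hyperplanes.
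\end{abstract}

\maketitle

\section{Introduction}

By Bertini's theorem, a general hyperplane cuts a smooth variety $X\subset\bP^n$ in a smooth variety. Over a finite field $\bF_q$, it can happen that no rational hyperplane is general enough \cite[Question~10]{Kat99}. Write $m$ for the dimension of $X$ and $d$ for its degree. The known substitutes are of two kinds.
\begin{enumerate}[label=(\arabic*)]
\item One enlarges the field. Ballico \cite{Bal03} found a smooth hyperplane section whenever
$$
    q\geq d(d-1)^m.
$$
This was extended to other linear sections in \cite{CMP15,MPP16,ADL}. For Frobenius classical hypersurfaces, Asgarli, Duan and Lai \cite[Theorem~1.4]{ADL} lowered the bound to $\frac32 d(d-1)^{m-1}$.
\item One enlarges the degree $e$ of the section. Gabber \cite{Gab01} and Poonen \cite{Poo04} showed that smooth sections of large degree exist, and Poonen computed their limiting density. Bucur and Kedlaya \cite{BK12} gave an error term, from which Bruce and Li \cite[Theorem~B]{BL} derived an explicit sufficient condition. That condition requires $e>d^m$, however large $q$ is.
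\end{enumerate}
In both cases the cost is exponential in the dimension. This reflects the degree of the discriminant, which is exponential in $m$ already for cubic forms on $\bP^m$.

Our first result removes the dimension from the problem. Throughout, a \emph{variety} is a reduced, equidimensional, locally closed subscheme of projective space, and its degree is that of its closure. It need not be connected. A \emph{smooth section of degree $e$} is an intersection $X\cap\{f=0\}$ that is smooth of dimension $m-1$ at each of its points, where $f$ is a form of degree $e$ over $\bF_q$.

\begin{thm}
\label{thm:main}
There is an absolute constant $C$ such that the following holds for every smooth variety $X\subset\bP^n$ of degree $d$ over $\bF_q$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $q\geq 60d$, then $X$ has a smooth cubic section. In fact, all but a proportion of at most $15d/q$ of the cubic forms define one.
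\item If $e\geq 3$ and $eq\geq Cd$, then $X$ has a smooth section of degree $e$.
\end{enumerate}
\end{thm}

Thus the size of the field and the degree of the section can be traded against each other. Over $\bF_2$, for instance, sections of degree $O(d)$ suffice. Part (b) comes from a version of Poonen's theorem that is uniform in all parameters. Let $\mu_e(X)$ be the proportion of forms of degree $e$ that define a smooth section, and let $\zeta_X$ be the zeta function of $X$.

\begin{thm}
\label{thm:density}
There is an absolute constant $C_0$ such that, for every smooth variety $X\subset\bP^n$ of dimension $m$ and degree $d$ over $\bF_q$ and every $e\geq3$,
$$
    \bigl|\,\mu_e(X)\,\zeta_X(m+1)-1\,\bigr|
    \leq C_0\,\frac dq\,\exp\Bigl(\frac{10d}{q}-\frac{e}{10}\Bigr).
$$
\end{thm}

Both theorems are proved in Section~\ref{sect:cubic}. The idea is that a form over $\bF_q$ which is singular at a point is also singular at its Frobenius conjugates. Frobenius images have long served as a source of extra equations, for example in \cite{SV86} and \cite[Section~3]{ADL}. Here the number of conjugates we use grows with the dimension. Each one saves a factor of $q$, whereas the exponential factor from B\'ezout's theorem is paid only once.

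The argument does not apply directly to quadrics, on which two double points can impose dependent conditions. In Section~\ref{sect:quadric}, we control these dependencies when $X$ is a hypersurface.

\begin{thm}
\label{thm:quadric}
Let $X\subset\bP^n$ be a smooth projective hypersurface of degree $d\geq3$ over $\bF_q$. If $q\geq 64d^2$, then $X$ has a smooth quadric section. More precisely, $\mu_2(X)\geq 1-40d^2/q$.
\end{thm}

Our last result, proved in Section~\ref{sect:anti}, marks the limits of these statements. For hyperplanes, no condition on $q$ in terms of $d$ alone is sufficient. For any fixed $e$, the linear condition of Theorem~\ref{thm:main} cannot be weakened by more than a logarithm.

\begin{thm}
\label{thm:anti}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each prime $p$ there is an integer $d$ such that, over every finite field of characteristic $p$, some smooth projective hypersurface of degree $d$ has no smooth hyperplane section.
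\item For each $e\geq1$ and all sufficiently large $q$, there is a smooth projective surface over $\bF_q$ of degree $O_e(q\log q)$ with no smooth section of degree at most $e$.
\end{enumerate}
\end{thm}

\begin{rmk}
The surfaces in (b) are disconnected. We do not know whether Theorem~\ref{thm:quadric} extends to all smooth projective varieties, or whether $d^2$ can be replaced by $d$ in it.
\end{rmk}

\section{Existence of smooth sections of degree at least three}
\label{sect:cubic}

We begin with some notation. Put $k=\overline{\bF_q}$. For a vector $x$ over $k$, let $x^{(b)}$ be the result of raising its coordinates to the power $q^b$. Let $S_e$ be the space of forms of degree $e$ on $\bP^n$ over $\bF_q$. We call $f\in S_e$ \emph{singular at} $x\in X$ if it vanishes in $\mathcal O_{X,x}/\mathfrak m_x^2$. All probabilities refer to uniform distributions.

For a locally closed set $V\subset\bA^N_k$ and a number $D\geq1$, define
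$$
    \deg_D V=\sum_Z \deg(Z)\,D^{\dim Z},
$$
where $Z$ runs over the irreducible components of $V$. Thus $\deg_1V=\deg V$. We use B\'ezout's inequality in the following standard form, which is proved by adding one equation at a time (compare \cite[Example~12.3.1]{Ful98}):
\begin{quote}
\emph{The number $\deg_DV$ does not increase when $V$ is replaced by an open subset, or is cut by any number of equations of degree at most $D$.}
\end{quote}
In particular, $\#(V\cap\bF_q^N)\leq\deg_qV$. Applied to the cone over a variety $X$ of dimension $m$ and degree $d$, this gives
\begin{equation}
\label{eq:points}
    \#X(\bF_{q^i})\leq 2dq^{im}.
\end{equation}

\subsection{Strategy for proving Theorem~\ref{thm:main}}

Consider equations that are affine-linear in an unknown $f\in\bF_q^M$ and depend on a parameter $x\in\bA^N(k)$:
$$
    L_i(x,f)=a_{i0}(x)+\sum_{l=1}^M a_{il}(x)f_l=0,
    \qquad i=1,\dots,\rho.
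$$
Here the $a_{il}$ are polynomials over $k$ of degree at most $\kappa$, where $\kappa\geq1$. Let $L_i^{[b]}$ be obtained by raising each $a_{il}$ to the power $q^b$. Because $f$ is rational, $L_i(x,f)=0$ implies $L_i^{[b]}(x,f)=0$. Let $r_j(x)$ be the rank of the linear parts of the equations $L_i^{[b]}(x,\cdot)$ with $1\leq i\leq\rho$ and $0\leq b<j$. The next lemma is our main tool.

\begin{lemma}
\label{lem:key}
Let $Y\subset\bA^N_k$ be locally closed of pure dimension $s$, and let $j,R\geq1$ be integers. The probability that there exists $x\in Y(k)$ with $r_j(x)\geq R$ and $L_1(x,f)=\dots=L_\rho(x,f)=0$ is at most
$$
    2^\rho\deg(Y)\,(4\kappa q^j)^s\,q^{-R}.
$$
\end{lemma}

\begin{proof}
For each $f$ in question, choose one such $x$ and call it the witness of $f$. There are finitely many witnesses. Hence a general $R$-dimensional space of $k$-linear combinations of the $L_i^{[b]}$, $b<j$, has linear parts of rank $R$ at every witness. Choose a basis $E_1,\dots,E_R$ of this space adapted to the filtration by $b$. For each $b$, at most $\rho$ basis elements have $b$ as their largest index. To such an element $E_l$ we attach $D_l=\kappa q^b$, which bounds its degree in $x$. Then
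\begin{equation}
\label{eq:sumD}
    D_1+\dots+D_R\leq\rho\kappa(1+q+\dots+q^{j-1})\leq 2\rho\kappa q^{j-1}.
\end{equation}

Let $Y^\circ\subset Y$ be the open set where the linear parts of the $E_l$ are independent, and let $I\subset Y^\circ\times\bA^M$ be their common zero set. This is an affine bundle over $Y^\circ$ with fibres of dimension $M-R$. Its image in $\bA^M$ contains every $f$ that we are counting.

Let $H$ and $h$ be the two hyperplane classes on $\bP^N\times\bP^M$. The components of $\overline I$ are proper components of the intersection of $\overline Y\times\bP^M$ with hypersurfaces of classes $D_lH+h$. Since $H$ and $h$ are nef, B\'ezout's theorem gives
$$
    \overline I\cdot H^{s-i}h^{M-R+i}\leq\deg(Y)\,\sigma_i(D_1,\dots,D_R),
    \qquad 0\leq i\leq s,
$$
where $\sigma_i$ is the $i$-th elementary symmetric function. The image of a component $I'$ of $\overline I$ in $\bP^M$ has dimension $M-R+i$ for some $0\leq i\leq s$, and its degree is then at most $I'\cdot H^{s-i}h^{M-R+i}$. Counting rational points on these images bounds the probability by
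$$
    \deg(Y)\,q^{-R}\sum_{i=0}^s q^i\sigma_i(D_1,\dots,D_R).
$$
Put $\theta=(4\kappa q^j)^{-1}$. By \eqref{eq:sumD}, the sum is at most
$$
    \theta^{-s}\prod_{l}(1+\theta qD_l)\leq\theta^{-s}\exp(\rho/2)\leq 2^\rho\theta^{-s}.
    \qedhere
$$
\end{proof}

To see how this will be used, take $Y=X$ and let the $\rho=m+1$ equations say that $f$ is singular at $x$. If $j$ conjugates of $x$ impose independent conditions, then $R=j(m+1)$ and the bound is $2d(8\kappa)^mq^{-j}$. For $j=1$ this is of Ballico's type. For $j=m+1$, it is small as soon as $q$ is a large multiple of $\kappa$ and $d$. Points with fewer independent conjugates will be confined to subvarieties of smaller dimension, on which the B\'ezout factor is smaller too.

\subsection{Singularities at low and high points}

For the rest of this section, $X\subset\bP^n$ is a smooth variety of dimension $m$ and degree $d$ over $\bF_q$, and $e\geq3$. Put
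$$
    t=\Bigl\lfloor\frac{e-1}2\Bigr\rfloor,\qquad
    \tau=\frac{t+1}2,\qquad
    \kappa=e+2d-2,\qquad
    \gamma=\prod_{i\geq1}(1-q^{-i}).
$$
Note that $\tau\geq\max(1,e/4)$ and $\gamma>1/4$.

\begin{lemma}
\label{lem:jets}
If $j$ points of $X(k)$ impose independent conditions on forms of degree $t$, then being singular at all of them imposes $j(m+1)$ independent conditions on $S_e\otimes k$.
\end{lemma}

\begin{proof}
Let $g$ be a form of degree $t$ that vanishes at all of the points but one. The multiples of $g^2$ of degree $e$ are singular wherever $g$ vanishes. Since $e>2t$, they realize every first-order jet at the remaining point.
\end{proof}

\begin{defn}
For a closed point $P\in X$, let $h_P(i)$ be the number of conditions that $P$ imposes on $S_i$. We call $P$ \emph{low} if $h_P(t)=\deg P$, and \emph{high} otherwise.
\end{defn}

By Lemma~\ref{lem:jets}, a form is singular at a given low point $P$ with probability
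$$
    w(P)=q^{-(m+1)\deg P}.
$$
We define $w(P)$ by this formula for all closed points. By \eqref{eq:points},
\begin{equation}
\label{eq:tail}
    \sum_{\deg P>K}w(P)\leq 4dq^{-K-1}
    \qquad\text{for every integer }K\geq0.
\end{equation}
This controls the low points, as in \cite{Poo04}. For the high points we need two auxiliary results, Lemmas~\ref{lem:hilbert} and~\ref{lem:fields}, whose proofs are postponed to Section~\ref{subsect:aux}.

\begin{prop}
\label{prop:high}
The probability that $f\in S_e$ is singular at some high point is at most
$$
    2\gamma^{-3}d\,q^{-\tau}\sum_{s=0}^m\bigl(16\kappa q^{-\tau}\bigr)^s.
$$
\end{prop}

\begin{proof}
We first pass to a single chart. Choose $\ell_0,\dots,\ell_m\in S_1$ at random, and let $U$ be the open subset of $X\cap\{\ell_0\neq0\}$ on which the map
$$
    \pi=(\ell_1/\ell_0,\dots,\ell_m/\ell_0)
$$
to $\bA^m$ is \'etale. A random element of $S_1$ vanishes on a given $i$-dimensional subspace of $k^{n+1}$ with probability at most $q^{-i}$. Choosing the $\ell_i$ in turn, we see that a given point of $X(k)$ lies in $U$ with probability at least $(1-q^{-1})\gamma\geq\gamma^2$. By averaging, it suffices to fix $\ell_0,\dots,\ell_m$ and prove the bound for the high points of $U$, with $\gamma^{-1}$ in place of $\gamma^{-3}$. We set $\ell_0=1$, so that $U\subset\bA^n$.

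For each $f$ that is singular at a high point $P\in U$, choose a witness $x\in U(k)$ above such a point. Lemma~\ref{lem:fields} provides vector fields $v_1,\dots,v_m$ of degree at most $2d-2$ that span $T_xU$ at every witness. Each witness satisfies the $m+1$ equations
$$
    f(x)=(v_1f)(x)=\dots=(v_mf)(x)=0,
$$
which are linear in $f$ and of degree at most $\kappa$ in $x$. We take these as the $L_i$. At a witness, the equations $L_i^{[b]}$ say exactly that $f$ is singular at $x^{(b)}$.

Let $\Lambda\subset\bA^m$ be the smallest affine subspace over $\bF_q$ containing $\pi(x)$. Put $s=\dim\Lambda$ and $j=\lceil\tau(s+1)\rceil$. We claim that
\begin{equation}
\label{eq:ranks}
    r_j(x)=j(m+1)
    \qquad\text{and}\qquad
    r_{j+1}(x)\geq j(m+1)+m-s.
\end{equation}
Indeed, $h_P(1)\geq s+1$, so Lemma~\ref{lem:hilbert}(b) gives $h_P(t)\geq j$ and $h_P(t+1)\geq j+1$. The equality follows from Lemmas~\ref{lem:hilbert}(a) and~\ref{lem:jets}. Next, Lemma~\ref{lem:hilbert}(a) yields a polynomial $g$ of degree at most $t+1$ that vanishes at $x^{(0)},\dots,x^{(j-1)}$ but not at $x^{(j)}$. Let $y_1,\dots,y_{m-s}$ be the pullbacks of independent linear equations for $\Lambda$. They vanish at all conjugates of $x$, and their differentials on $U$ are independent. The polynomials $gy_i$ have degree at most $t+2\leq e$. They are singular at $x^{(0)},\dots,x^{(j-1)}$ and have independent jets at $x^{(j)}$. This proves \eqref{eq:ranks}.

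Now fix $\Lambda$. The set $Y=U\cap\pi^{-1}(\Lambda)$ has pure dimension $s$ and degree at most $d$. Apply Lemma~\ref{lem:key} with each of the two ranks in \eqref{eq:ranks}. The proportion of $f$ whose witness gives rise to $\Lambda$ is at most
$$
    2^{m+1}d(4\kappa)^s\,q^{-j-j(m-s)}\min(1,q^{2s-m})
    \leq 2d(16\kappa)^s\,q^{-j-j(m-s)},
$$
where we used $2^m\min(1,q^{2s-m})\leq4^s$. The number of affine $s$-planes over $\bF_q$ in $\bA^m$ is at most $\gamma^{-1}q^{(s+1)(m-s)}$. Since $j\geq\tau(s+1)\geq s+1$, together they contribute at most
$$
    2\gamma^{-1}d(16\kappa)^sq^{-\tau(s+1)}.
$$
Summing over $s$ finishes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:density}}

Write $\beta=d/q$. All implied constants in this subsection are absolute.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
If $q^\tau\geq32\kappa$, then Proposition~\ref{prop:high} bounds the probability of a singularity at a high point by $256\kappa q^{-\tau}$. Otherwise this number exceeds $1$, so the bound holds in all cases. As $\kappa\leq ed$, it is $O(e\beta2^{-\tau})$. Put $K=\lfloor\tau\rfloor$. By \eqref{eq:tail}, the low points of degree greater than $K$ contribute $O(\beta2^{-\tau})$.

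Let $\mathcal P$ be the set of closed points of degree at most $K$, and let $\mu'$ be the probability that $f$ is singular at none of them. The estimates above and \eqref{eq:tail} give
\begin{equation}
\label{eq:truncate}
    \mu_e(X)=\mu'+O(e\beta2^{-\tau}),
    \qquad
    \zeta_X(m+1)^{-1}=\prod_{P\in\mathcal P}(1-w(P))+O(\beta2^{-\tau}).
\end{equation}
We compare the two main terms by truncated inclusion--exclusion, in the manner of Brun. For $A\subset\mathcal P$, put $\deg A=\sum_{P\in A}\deg P$ and $w(A)=\prod_{P\in A}w(P)$. Every $B\subset\mathcal P$ satisfies
\begin{equation}
\label{eq:brun}
    \Bigl|\,\mathbf 1_{B=\emptyset}-\sum_{A\subset B,\ \deg A\leq K}(-1)^{\#A}\Bigr|
    \leq\#\{A\subset B: K<\deg A\leq2K\}.
\end{equation}
To see this for $B\neq\emptyset$, fix $P\in B$ and pair each $A\not\ni P$ with $A\cup\{P\}$. A term fails to cancel only when $\deg A\leq K<\deg(A\cup\{P\})$.

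Let $B$ be the set of points of $\mathcal P$ at which $f$ is singular. Any $t+1$ geometric points impose independent conditions in degree $t$, and $2K\leq t+1$. So by Lemma~\ref{lem:jets}, we have $A\subset B$ with probability $w(A)$ whenever $\deg A\leq2K$. The same is true of a random set that contains each $P$ independently with probability $w(P)$. Taking expectations in \eqref{eq:brun} for both random sets, we obtain
$$
    \Bigl|\,\mu'-\prod_{P\in\mathcal P}(1-w(P))\Bigr|\leq2\sum_{\deg A>K}w(A).
$$
By \eqref{eq:points}, there are at most $2dq^{im}/i$ closed points of degree $i$, so
$$
    \sum_{A\subset\mathcal P}w(A)\Bigl(\frac32\Bigr)^{\deg A}
    \leq\exp\Bigl(\sum_{i\geq1}\frac{2d}{i}\Bigl(\frac3{2q}\Bigr)^i\Bigr)
    \leq\exp(6\beta).
$$
The empty set contributes $1$ to the left side. Hence
$$
    \sum_{\deg A>K}w(A)\leq(2/3)^{K+1}(\exp(6\beta)-1)\leq6\beta(2/3)^\tau\exp(6\beta).
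$$
Both $(2/3)^\tau$ and $e2^{-\tau}$ are $O(\exp(-e/10))$, since $\tau\geq e/4$. With \eqref{eq:truncate}, this shows that
$$
    \mu_e(X)-\zeta_X(m+1)^{-1}=O\bigl(\beta\exp(6\beta-e/10)\bigr).
$$
Finally, \eqref{eq:points} gives $\zeta_X(m+1)\leq(1-q^{-1})^{-2d}\leq\exp(4\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In (a), we have $\tau=1$, $16\kappa/q\leq4/5$ and $\gamma\geq58/59$. The high points contribute at most $11\beta$ by Proposition~\ref{prop:high}, and the low points at most $4\beta$ by \eqref{eq:tail}. The total is at most $15\beta\leq1/4$.

For (b), take $C=\max(200,20C_0)$. Then $\beta\leq e/C$, so the right side in Theorem~\ref{thm:density} is at most $(e/20)\exp(-e/20)<1$. Therefore $\mu_e(X)>0$.
\end{proof}

\subsection{Some auxiliary lemmas}
\label{subsect:aux}

We need the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX02}. It states that nonzero $\bF_q$-subspaces $A,B$ of a finite extension of $\bF_q$ satisfy
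$$
    \dim AB\geq\dim A+\dim B-\dim H,
$$
where $AB$ is the span of all products and $H$ is the subfield $\{a: aAB\subset AB\}$.

\begin{lemma}
\label{lem:hilbert}
Let $x$ be a geometric point above a closed point $P\in X$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The points $x^{(b)}$ with $0\leq b<h_P(i)$ impose independent conditions in degree $i$.
\item If $P$ is high, then $h_P(t+1)>h_P(t)\geq\tau h_P(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The evaluations at the $x^{(b)}$ span a space of dimension $h_P(i)$. Once one of them lies in the span of its predecessors, that span is stable under Frobenius and contains all of them. This proves (a).

Let $E$ be the residue field of $P$, and let $L\subset E$ be the span of $1$ and the affine coordinates of $x$. Then $L$ generates $E$ as a ring and $h_P(i)=\dim L^i$. So $h_P$ increases strictly until it reaches $\deg P$. Suppose that $L^{i+1}\neq E$, and let $H$ be its stabilizing subfield. Then $H\neq E$, so $LH$ is an $H$-vector space strictly containing $H$. The linear Kneser theorem, applied to $L^i$ and $LH$, gives
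$$
    \dim L^{i+1}\geq\dim L^i+\dim LH-\dim H\geq\dim L^i+\tfrac12\dim L.
$$
For a high point this applies to $i=1,\dots,t-1$, which proves (b).
\end{proof}

The second lemma uses Kronecker's device of differentiating a characteristic polynomial. The point is that the degree bound does not involve the codimension.

\begin{lemma}
\label{lem:fields}
Let $V\subset\bA^n_k$ be closed and reduced, of pure dimension $m$ and degree at most $d$. Let $\Xi$ be a finite set of smooth points of $V$. Then there are $m$ vector fields on $\bA^n$, with polynomial coefficients of degree at most $2d-2$, whose values form a basis of $T_\xi V$ for every $\xi\in\Xi$.
\end{lemma}

\begin{proof}
Choose general linear forms $y_1,\dots,y_m,z$. Then $y\colon V\to\bA^m$ is finite and is \'etale at $\Xi$, and $z$ separates the points of each fibre meeting $\Xi$. The homogeneous coordinate ring of $\overline V$ is a finite torsion-free graded module of rank $\deg V$ over $k[x_0,y]$.

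Let $u_1,\dots,u_n$ be indeterminates, put $z_u=z+\sum u_lx_l$, and let $\chi(y,T,u)$ be the characteristic polynomial of $z_u$ over $k(y,u)$. Because $k[x_0,y,u]$ is normal and $z_u$ is homogeneous of degree one, $\chi$ is a polynomial of degree at most $d$ in $(y,T)$. Hence
$$
    A=\frac{\partial\chi}{\partial T}(y,z_u,u),
    \qquad
    B_i=\frac{\partial\chi}{\partial y_i}(y,z_u,u)
$$
have degree at most $d-1$ in $x$. After completing at $y(\xi)$, the coordinate ring of $V$ splits according to the points of the fibre, and the factor at $\xi$ has rank one. Thus $z(\xi)$ is a simple root of $\chi(y(\xi),T,0)$, that is, $A(\xi,0)\neq0$.

Let $\partial_1,\dots,\partial_m$ be the vector fields dual to $dy_1,\dots,dy_m$ on the \'etale locus. Differentiating the identity $\chi(y,z_u,u)=0$ on $V$ gives $A\,\partial_iz_u+B_i=0$. Now differentiate with respect to $u_l$ and multiply by $A$ to get
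$$
    A^2\,\partial_ix_l=B_i\frac{\partial A}{\partial u_l}-A\frac{\partial B_i}{\partial u_l}.
$$
At $u=0$, the right sides are the coefficients of the required vector fields.
\end{proof}

\section{Smooth quadric sections on hypersurfaces}
\label{sect:quadric}

This section proves Theorem~\ref{thm:quadric}. Let $X=\{F=0\}\subset\bP^n$ be smooth of degree $d\geq3$. A quadratic form $f$ is singular at $[x]\in X$ if and only if
\begin{equation}
\label{eq:lagrange}
    f(x)=0
    \qquad\text{and}\qquad
    \nabla f(x)=\nu,\quad\text{where }\nu=\lambda\nabla F(x)
\end{equation}
for some $\lambda\in k$. The map $\nabla f$ is linear, symmetric and defined over $\bF_q$. So \eqref{eq:lagrange} forces
$$
    \omega_b(x,\lambda):=\nu\cdot x^{(b)}-\nu^{(b)}\cdot x=0
    \qquad\text{for all }b\geq1.
$$
These equations do not involve $f$. We will see that they compensate exactly for the dependencies among the conjugates of \eqref{eq:lagrange}.

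\subsection{The symmetry equations}

Let $W_a\subset\bA^{n+2}$ be the set of $(x,\lambda)$ with $x\neq0$, $\lambda\neq0$ and $F=\omega_1=\dots=\omega_a=0$.

\begin{prop}
\label{prop:dimension}
If $0\leq a\leq n/2$, then every component of $W_a$ has dimension $n+1-a$.
\end{prop}

\begin{proof}
Every component has at least this dimension. Suppose that a component $W$ has dimension at least $n+2-a$. Then $dF,d\omega_1,\dots,d\omega_a$ are linearly dependent at each point of $W$, while $dF\neq0$. Taking the derivatives in $x$, we find that each point of $W$ satisfies
\begin{equation}
\label{eq:dependence}
    c_0\nabla F(x)+\sum_{b=1}^a c_b\Bigl(\lambda\operatorname{Hess}F(x)\,x^{(b)}-\lambda^{q^b}\nabla F(x)^{(b)}\Bigr)=0
\end{equation}
for some $c\in\bP^a$ with $(c_1,\dots,c_a)\neq0$.

Fix $c$ and $\lambda\neq0$, and let $b$ be the largest index with $c_b\neq0$. Since $d\geq3$, we have $(d-1)q^b>d-2+q^b$. So \eqref{eq:dependence} has degree $(d-1)q^b$ in $x$, and its part of that degree is a nonzero multiple of $\nabla F(x)^{(b)}$. As $X$ is smooth, the system formed by \eqref{eq:dependence} and $F(x)=0$ has no solution at infinity. It therefore has finitely many solutions $x\in\bA^{n+1}$. Letting $c$ and $\lambda$ vary, we get $\dim W\leq a+1$. This contradicts $a\leq n/2$.
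\end{proof}

For each $f\in S_2$ that satisfies \eqref{eq:lagrange} at some $[x]\in X$ with $\lambda\neq0$, choose one such pair $(x,\lambda)$ as its witness. We say that $f$ has \emph{type $s$} if the conjugates $x^{(b)}$ span a vector space of dimension $s+1$. In that case $x^{(0)},\dots,x^{(s)}$ is a basis of this space.

The scaling $(x,\lambda)\mapsto(cx,c^{2-d}\lambda)$ multiplies $(x,\nu)$ by $c$, so it preserves \eqref{eq:lagrange} and $W_a$. Choose a linear form $\ell$ over $k$ that vanishes at no witness, and scale the witnesses so that $\ell(x)=1$. They all lie in $Y_a=W_a\cap\{\ell=1\}$. For $a\leq n/2$, Proposition~\ref{prop:dimension} and the bound $\deg\omega_b\leq2dq^b$ show that $Y_a$ has pure dimension $n-a$ and
\begin{equation}
\label{eq:degY}
    \deg Y_a\leq d(2d)^aq^{\binom{a+1}2}.
\end{equation}
The values of $f$ and $\nabla f$ at $a+1$ independent vectors make up
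$$
    R_a=(a+1)(n+1)-\binom{a+1}2
$$
independent linear forms in $f$. In every characteristic, this follows by taking coordinate vectors and counting monomials. We record the identity
\begin{equation}
\label{eq:exponent}
    \binom{a+1}2+(a+1)(n-a)-R_a=-(a+1).
\end{equation}

\subsection{Counting quadrics by type}

\begin{lemma}
\label{lem:large}
Let $a=\lfloor n/2\rfloor$. The probability that $f$ has type at least $a$ is at most $\frac12(64d^2/q)^{a+1}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:key} to the $n+2$ equations \eqref{eq:lagrange} on $Y_a$, with $\kappa=d$, $j=a+1$ and $R=R_a$. By \eqref{eq:degY} and \eqref{eq:exponent}, the probability is at most
$$
    2^{n+2}d(2d)^a(4d)^{n-a}q^{-(a+1)}\leq\tfrac12(8d)^{n+1}q^{-(a+1)}.
$$
It remains to note that $n+1\leq2(a+1)$.
\end{proof}

\begin{lemma}
\label{lem:small}
For $s\leq n/2$, the probability that $f$ has type $s$ is at most $(4d^2/q)^{s+1}$.
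\end{lemma}

\begin{proof}
Put $Q=q^{s+1}$. Let $E\subset Y_s\times\bA^{s+1}$ be the set of $(x,\lambda,c)$ such that $x^{(0)},\dots,x^{(s)}$ are independent and
\begin{equation}
\label{eq:recurrence}
    x^{(s+1)}=\sum_{b=0}^sc_bx^{(b)},
    \qquad
    \nu^{(s+1)}=\sum_{b=0}^sc_b\nu^{(b)}.
\end{equation}
Note that $x$ determines $c$. The witness of a form $f$ of type $s$ lifts to $E$, because $\nabla f$ carries the first relation to the second. We claim that
\begin{equation}
\label{eq:components}
    \sum_ZQ^{\dim Z}\leq(2d)^{s+1}\deg(Y_s)\,Q^{n-s},
\end{equation}
where $Z$ runs over the components of $E$.

Let $g$ be a general polynomial over $k$ in one variable, of degree $N=Q-q^s\geq Q/2$. Substitute $c_b=g(u_b)$, and let $E'$ be the preimage of $E$ in the space of triples $(x,\lambda,u)$. The substitution is finite and flat, so the preimage of $Z$ is a union of components of $E'$, each of which maps onto $Z$. Its degree is at least $N^{s+1}$, since the linear equations that fix $(x,\lambda)$ at a point of $Z$, chosen in advance, cut out $N^{s+1}$ points on it. Therefore
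$$
    N^{s+1}\sum_ZQ^{\dim Z}\leq\deg_QE'.
$$
After the substitution, the two relations in \eqref{eq:recurrence} have degrees at most $Q$ and $dQ$. Let $E''\supset E'$ be the set obtained by omitting the second one. As $Y_s\times\bA^{s+1}$ has dimension $n+1$, B\'ezout's inequality gives $\deg_QE''\leq\deg(Y_s)Q^{n+1}$. On $E''$, the vector $x$ lies in one of the finitely many $(s+1)$-dimensional subspaces defined over $\bF_q$, and $\ell(x)=1$. Allowing one more dimension for $\lambda$, we get $\dim E''\leq s+1$. It follows that
$$
    \deg_QE'\leq\deg_{dQ}E'\leq\deg_{dQ}E''\leq d^{s+1}\deg(Y_s)\,Q^{n+1}.
$$
This proves \eqref{eq:components}.

Next we show that the witness of $f$ lifts to a given component $Z$ with probability at most $Q^{\dim Z}q^{-R_s}$. If $Z$ is a point, then \eqref{eq:lagrange} and its conjugates impose $R_s$ independent conditions on $f$. Suppose that $\dim Z\geq1$. By \eqref{eq:recurrence}, the span of the vectors $(x^{(b)},\nu^{(b)})$, $0\leq b\leq s$, is defined over $\bF_q$. There are finitely many such subspaces, so the span is constant on $Z$. Thus $Z$ prescribes $\nabla f$ on a fixed subspace of dimension $s+1$. This imposes at least $R_s-(s+1)$ independent conditions, as required.

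Combining this with \eqref{eq:degY}, \eqref{eq:exponent} and \eqref{eq:components}, we bound the probability by
$$
    (2d)^{s+1}d(2d)^sq^{-(s+1)}\leq(4d^2/q)^{s+1}.
    \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadric}]
If \eqref{eq:lagrange} holds with $\lambda=0$, then $f$ is singular on $\bP^n$. The singular locus of a quadric is a linear space stable under Frobenius, so it has an $\bF_q$-point. This case therefore has probability at most $\#\bP^n(\bF_q)\,q^{-n-1}\leq2/q$. Every other $f$ that fails to define a smooth section has a type. For $q\geq64d^2$, Lemmas~\ref{lem:large} and~\ref{lem:small} give
$$
    1-\mu_2(X)\leq\frac2q+\frac{32d^2}q+\frac{16}{15}\cdot\frac{4d^2}q\leq\frac{40d^2}q<1.
    \qedhere
$$
\end{proof}

\section{Varieties without smooth sections}
\label{sect:anti}

The two parts of Theorem~\ref{thm:anti} are proved by separate random constructions.

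\subsection{Hypersurfaces of fixed degree tangent to every hyperplane}

As in Katz's example \cite{Kat99} and in \cite{Gab01,Poo04}, we use $p$-th powers to control the derivatives of an equation. We first construct a map of bounded degree whose fibres over rational points are large but are defined over a bounded extension.

Put $r=p^2$ and $L=(r!)^2$. Let $c\geq2r+L$ be a power of $p$, and put $s=cr^2$. These numbers depend only on $p$. Let $q$ be any power of $p$.

\begin{lemma}
\label{lem:fibres}
Let $l\geq1$, $N=40l$ and $T=\lfloor\binom l2/L\rfloor$. There is a map $G\colon\bA^N\to\bA^N$, given by forms of degree $r^2$ over $\bF_p$, such that $G^{-1}(0)=\{0\}$ and the following holds. For every nonzero $b\in\bF_q^N$, there are points $\xi_1,\dots,\xi_T\in G^{-1}(b)$, defined over $\bF_{q^L}$, such that evaluation maps the forms of degree $s$ over $\bF_q$ onto $\prod_i\bF_q(\xi_i)$.
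\end{lemma}

\begin{proof}
Consider the map
$$
    (u,v)\longmapsto\bigl(u^{r-1}(u+v),\ v^{r-2}(u^2+uv+v^2)\bigr).
$$
Its components have no common zero except the origin, and no nonzero combination of them is the $r$-th power of a linear form. So every nonzero vector has at least $2$ and at most $r$ preimages. Let $\Gamma\colon\bA^N\to\bA^N$ apply this map to each of the $N/2$ blocks of two coordinates.

Call a nonzero vector \emph{sparse} if it has at most $2l$ nonzero coordinates. There are at most $\binom{40l}{2l}p^{2l}\leq p^{14l}$ sparse vectors in $\bF_p^N$. Since $p^{28l}<p^N-1$, the usual Gilbert--Varshamov count gives a matrix $A\in\mathrm{GL}_N(\bF_p)$ that maps no sparse vector to a sparse vector. This remains true over $k$, as the condition is linear once the two supports are fixed. We take $G=\Gamma\circ A\circ\Gamma$. All points of $\Sigma=G^{-1}(b)$ are then defined over $\bF_{q^L}$.

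If a vector has at least $l$ nonzero blocks, then its preimage under $\Gamma$ contains a product of $l$ two-point sets. On such a product, the polynomials of degree at most $2$ span a space of dimension at least $\binom l2$. If $b$ has at least $l$ nonzero blocks, we apply this to $\Gamma^{-1}(b)=A\Gamma(\Sigma)$. Otherwise any $u\in\Gamma^{-1}(b)$ is sparse, so $A^{-1}u$ is not, and we apply it to $\Gamma^{-1}(A^{-1}u)\subset\Sigma$. In either case, the polynomials of degree at most $2r$ over $\bF_q$ span a space of functions on $\Sigma$ of dimension at least $\binom l2$.

Each point of $\Sigma$ imposes at most $L$ conditions on these polynomials. So we can choose $\xi_1,\dots,\xi_T\in\Sigma$ in turn such that, for each $i$, one of them vanishes at $\xi_1,\dots,\xi_{i-1}$ but not at $\xi_i$. The polynomials of degree at most $L$ take every value in $\bF_q(\xi_i)$ at $\xi_i$. Hence the polynomials $h$ of degree at most $c$ map onto $\prod_i\bF_q(\xi_i)$, and so do their powers $h^{r^2}$. The homogeneous parts of $h^{r^2}$ have degrees that are multiples of $r^2$ and at most $s$. Choose $j$ with $b_j\neq0$. Multiplying these parts by powers of $G_j/b_j$, which equals $1$ on $\Sigma$, turns $h^{r^2}$ into a form of degree $s$ with the same values on $\Sigma$.
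\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anti}(a)]
Choose forms $P_1,\dots,P_N$ of degree $s$ in $x_1,\dots,x_N$ over $\bF_q$ independently at random, and put
$$
    F(x,y)=\sum_{i=1}^Nx_i\bigl(y_i^s+P_i(x)\bigr)^p+\sum_{i=1}^Ny_i\,G_i(x)^{pc}.
$$
This is a form of degree $d=ps+1$. Its partial derivatives are $(y_i^s+P_i(x))^p$ and $G_i(x)^{pc}$. They vanish simultaneously only at the origin, so $X=\{F=0\}\subset\bP^{2N-1}$ is smooth.

Every hyperplane over $\bF_q$ can be written as
$$
    H(x,y)=\sum a_i^px_i+\sum b_i^{pc}y_i=0
$$
with $a,b\in\bF_q^N$ not both zero. Given $x\in G^{-1}(b)$, define $y$ by $y_i^s=a_i-P_i(x)$. At the nonzero point $(x,y)$, the forms $F$ and $H$ have the same value and the same gradient. So the hyperplane is tangent to $X$ provided that $H(x,y)=0$. If $b=0$, then $x=0$ and this holds. If $b\neq0$, raising to the $s$-th power turns the condition into
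$$
    \sum b_i^{pcs}P_i(x)=\Bigl(\sum a_i^px_i\Bigr)^s+\sum b_i^{pcs}a_i.
$$
The right side is an element of $\bF_q(x)$ that does not depend on the $P_i$. The left side is the value at $x$ of a uniformly random form of degree $s$. By Lemma~\ref{lem:fibres}, the condition holds at $\xi_1,\dots,\xi_T$ independently, each time with probability at least $q^{-L}$.

The expected number of hyperplanes over $\bF_q$ that are not tangent to $X$ is therefore at most $q^{80l}(1-q^{-L})^T$. Since $T$ grows quadratically in $l$, this is less than $1$ for large $l$.
\end{proof}

\subsection{Surfaces of nearly linear degree}

\begin{proof}[Proof of Theorem~\ref{thm:anti}(b)]
Let $V\subset\bP^9$ be the image of $\bP^2$ under the cubic Veronese embedding. By Lemma~\ref{lem:jets}, the affine tangent spaces at two distinct points of $V$ meet only at the origin. Let $g\colon\bF_q^{10}\to\bF_q^{23}$ be a random linear map.

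Fix an absolutely irreducible form $f$ of degree at most $e$ on $\bP^{22}$ over $\bF_q$. By the Lang--Weil estimate \cite{LW54}, $f$ vanishes at a random vector with probability at least $1/(2q)$ once $q$ is large in terms of $e$. So $f\circ g$ is singular at a given $v\in V(\bF_q)$ with probability at least $1/(2q^3)$. This event depends only on the restriction of $g$ to the affine tangent space at $v$. The events for different $v$ are thus pairwise independent, and their probabilities add up to some $\eta\geq1/(2q)$. By the second moment inequality, one of them occurs with probability at least $\eta/(1+\eta)\geq1/(3q)$.

There are at most $q^B$ such forms $f$, where $B=\binom{e+23}{23}$. Take $T=\lceil3(B+1)q\log q\rceil$ independent maps $g_1,\dots,g_T$. With probability at least $1-1/q$, for every $f$ some $f\circ g_i$ is singular at a point of $V$. With probability at least $1-T^2q^{-3}$, every map $g_i\oplus g_j\colon\bF_q^{20}\to\bF_q^{23}$ with $i\neq j$ is injective. For large $q$, we can arrange both.

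Then $X=\bigcup_ig_i(V)$ is a disjoint union of smooth surfaces, of total degree $9T$. No absolutely irreducible form of degree at most $e$ defines a smooth section of $X$. Neither does a form that factors over $k$, since its two factors have a common zero on $X$.
\end{proof}

\end{document}
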